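\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}

\title{Completeness of Yamabe soliton vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which completeness of a Yamabe soliton implies completeness of its vector field. In every dimension $n\ge3$, and with no assumption on the curvature, the vector field is forward complete and its incomplete orbits fill a set of Hausdorff dimension at most $\frac{n-2}{2}$. It is therefore complete when $n=3$. It is also complete whenever the volume growth is subexponential. For every $n\ge4$ we construct complete, conformally flat shrinking, steady and expanding solitons whose vector fields are incomplete.
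\end{abstract}

\maketitle

\section{Introduction}

The Yamabe flow $\partial_tg=-R_g\,g$ was introduced by Hamilton to deform a metric within its conformal class. Its self-similar solutions serve as models for singularities (see e.g.\ \cite{DS}), and are usually studied through the following equation. All manifolds in this paper are smooth, connected and without boundary.

\begin{defn}
A \emph{Yamabe soliton} is a Riemannian manifold $(M^n,g)$ with a smooth vector field $X$ such that
\begin{equation}\label{eq:sol}
\mathcal L_Xg=(\lambda-R_g)\,g
\end{equation}
for some $\lambda\in\R$. It is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. The soliton is \emph{complete} if $g$ is complete.
\end{defn}

Let $\phi_s$ denote the local flow of $X$. If $X$ is a complete vector field, then
\begin{equation}\label{eq:ss}
g(t):=(1-\lambda t)\,\phi_{s(t)}^*g,\qquad s(t):=\int_0^t\frac{d\tau}{1-\lambda\tau},
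\end{equation}
is a self-similar Yamabe flow on the whole interval $\{1-\lambda t>0\}$. Equation \eqref{eq:sol} is local, however, so to identify solitons with self-similar flows one must decide whether completeness of $g$ implies completeness of $X$.

For gradient Ricci solitons the corresponding implication is a theorem of Z.-H.~Zhang \cite{Zha}. On surfaces, where Ricci and Yamabe solitons coincide, Peachey \cite{Pea} proved it without the gradient assumption. Both proofs use a lower scalar curvature bound of the type found by B.-L.~Chen \cite{Che}, which comes from the cancellation of a Ricci term in the second variation of distance. There is no such cancellation for \eqref{eq:sol} when $n\ge3$. In these dimensions, complete gradient Yamabe solitons are warped products \cite{Tas,CSZ,CMM} and have been classified by Maeta \cite{Mae}, whereas non-gradient solitons have been studied under additional hypotheses on the curvature or on $X$ (see \cite{PS} and its references). To our knowledge the general question was open in every dimension $n\ge3$, and we answer it here.

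We say that $X$ is \emph{forward complete} if $\phi_s$ is defined on all of $M$ for every $s\ge0$. We write $\Sigma\subset M$ for the union of the incomplete orbits of $X$.

\begin{thm}\label{thm:main}
Let $(M^n,g,X)$ be a complete Yamabe soliton with $n\ge3$. Then $X$ is forward complete, and
\[
\dim_{\mathcal H}\Sigma\le\frac{n-2}{2}.
\]
In particular, if $n=3$ then $X$ is complete.
\end{thm}

The last conclusion fails in every higher dimension, and for every type of soliton.

\begin{thm}\label{thm:examples}
Let $n\ge4$, let $1\le k\le\frac{n-2}2$ be an integer, and let $\lambda\in\R$. Set
\[
S:=\{(x',x'')\in\R^{n-k}\times\R^k: x'=0,\ |x''|\ge1\},\qquad M:=\R^n\setminus S.
\]
There exist $\beta>0$ and a complete metric $g$ on $M$, conformal to the Euclidean metric, which satisfies \eqref{eq:sol} with $X=-\beta\sum_i x_i\partial_{x_i}$. In particular $X$ is incomplete, and $\Sigma=\{x'=0,\ 0<|x''|<1\}$ has dimension $k$.
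\end{thm}

Together with \cite{Pea}, this shows that completeness of a Yamabe soliton implies completeness of its vector field precisely when $n\le3$. The dimension bound in Theorem~\ref{thm:main} is attained for every even $n\ge4$. For odd $n\ge5$ the examples reach $\frac{n-3}2$, and we do not determine the optimal value.

In any dimension, a soliton with an incomplete vector field must be large at infinity.

\begin{thm}\label{thm:volume}
Let $(M^n,g,X)$ be a complete Yamabe soliton with $n\ge3$, and let $o\in M$. If $X$ is incomplete, then
\[
\liminf_{\ell\to\infty}\frac1\ell\log\Vol B_g(o,\ell)>0.
\]
\end{thm}

\begin{cor}\label{cor:ss}
Let $(M^n,g,X)$ be a complete Yamabe soliton with $n\ge3$. Suppose that $n=3$, or that $\Ric(g)\ge0$, or that $X$ is a gradient. Then \eqref{eq:ss} defines a complete self-similar Yamabe flow on $M$ for all $t$ with $1-\lambda t>0$.
\end{cor}

\subsection{Outline of the proofs}
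The metrics $\phi_s^*g$ solve a scalar equation of fast diffusion type. On a ball which shrinks at a definite speed, this equation has a supersolution which blows up at the boundary but has finite diameter. Completeness of $g$ then prevents an orbit from escaping in finite forward time.

The images $\phi_b(M)$ are therefore open subsets of $M$, each carrying a second complete soliton conformal to $g$. Cut-off functions built from the distance of this second metric allow us to integrate the equation across the complement of $\phi_b(M)$. Testing in the manner of Herrero and Pierre \cite{HP}, we find that the ratio of the two length elements lies in $L^{(n+2)/2}_{\mathrm{loc}}$. Completeness then forces the complement to have zero capacity. Local integrability and completeness were combined in this way by Schoen and Yau \cite{SY} for metrics of non-negative scalar curvature, where the number $\frac{n-2}2$ also appears, and by Peachey \cite[Section 3]{Pea} for Ricci flows on growing surfaces. Here no curvature bound is needed.

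The examples are modelled on $\mathbb H^{k+1}\times S^{n-k-1}$, which is conformal to $\R^n\setminus\R^k$. For $k\le\frac{n-2}2$ this conformal class contains complete metrics of positive scalar curvature, and their singularity along $\R^k$ dies out in finite time under the flow. We arrange for it to die out at $\partial S$. The difficulty is to keep the metric complete at $\partial S$, where the leading term vanishes. For this we add a logarithmically decaying tail, which is then removed by a front as in Topping's contracting cusp \cite{Top}. The result is a complete subsolution. A sequence of supersolutions shows that there is a solution above it with no singularities outside $S$. Solutions of the fast diffusion equation whose singular set instead grows along a curve were constructed in \cite{FKTY}.

\section{Forward Completeness}

Set $\alpha:=\frac{n-2}4$. For a metric $g$ and a positive function $v$, define
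\[
P_g(v):=\Delta\log v+\alpha|\nabla\log v|^2=\frac{\Delta v}{v}+(\alpha-1)\frac{|\nabla v|^2}{v^2}=\frac{\Delta v^\alpha}{\alpha v^\alpha}.
\]
The conformal change of scalar curvature then reads
\begin{equation}\label{eq:conf}
v\,R_{vg}=R_g-(n-1)P_g(v).
\end{equation}
In this section and the next, $(M^n,g,X)$ is a complete Yamabe soliton with $n\ge3$.

\begin{thm}\label{thm:forward}
The vector field $X$ is forward complete.
\end{thm}

\begin{proof}
Let $\tau(x)\in(0,\infty]$ be the forward existence time of the orbit through $x$. This function is lower semicontinuous. Since $X$ is conformal, $\phi_s^*g=v(\cdot,s)g$ on $\{\tau>s\}$, and \eqref{eq:sol} and \eqref{eq:conf} give
\begin{equation}\label{eq:flow}
\partial_sv=\lambda v-R_g+(n-1)P_g(v),\qquad v(\cdot,0)=1.
\end{equation}
Fix a coordinate chart containing the closed Euclidean ball $\overline{B_2}$.

\begin{claim}
If $x_0\in B_1$ and $0<b<\tau(x_0)$, then $\tau>b$ on $B_1$.
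\end{claim}

\begin{proof}[Proof of Claim]
Put $\psi(x,s):=4-3s/b-|x|^2$ and $E:=\{\psi\ge0,\ 0\le s\le b\}$. If the Claim fails, there is a point $(x_1,s_1)\in E$ with $\tau(x_1)\le s_1$. By compactness we may take $s_1>0$ minimal. Then $v$ is smooth on $E\cap\{s<s_1\}$.

Let $V:=Ae^{|\lambda|s}/\psi$. Where $\psi>0$ we have
\[
\partial_sV-\lambda V\ge\frac{3A}{b\psi^2},\qquad (n-1)P_g(V)-R_g\le\frac C{\psi^2},
\]
with $C$ independent of $A$. For large $A$, therefore, $V$ is a strict supersolution of \eqref{eq:flow} which exceeds $1$ at $s=0$ and blows up as $\psi\downarrow0$. At a first point of contact with $v$ we would have $\partial_sV\le\partial_sv$ and $P_g(V)\ge P_g(v)$, which is impossible. Hence $v\le V$ for $s<s_1$.

Join $x_0$ to $x_1$ by two radial segments through the origin. Since $\int_0^a(a^2-r^2)^{-1/2}dr=\pi/2$ for every $a>0$, the length of this path in $\phi_s^*g$ is bounded independently of $s<s_1$. So $\phi_s(x_1)$ stays within bounded distance of the compact arc $\phi_{[0,b]}(x_0)$. As $g$ is complete, $\phi_s(x_1)$ stays in a compact set, and so $\tau(x_1)>s_1$. This is a contradiction.
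\end{proof}

By the Claim, $\tau$ is locally constant, hence constant. Since $\tau(\phi_s(x))=\tau(x)-s$, the constant is $\infty$.
\end{proof}

\section{Incomplete Orbits}

By Theorem~\ref{thm:forward}, each $\phi_b$ with $b>0$ is a conformal diffeomorphism of $M$ onto an open subset. The closed sets
\[
\Sigma_b:=M\setminus\phi_b(M)
\]
increase with $b$, and their union is $\Sigma$. Injectivity of $\phi_s$ gives $\phi_s(\Sigma_b)\subset\Sigma_{b+s}$ for $s\ge0$.

Fix $b>0$ and put $\Omega:=\phi_{b+1}(M)$. On $\Omega$ write
\[
\hat g:=(\phi_{b+1}^{-1})^*g=\rho^2g,\qquad u:=\rho^{\frac{n-2}2},\qquad p:=\frac{n+2}{n-2},\qquad q:=\frac{n+2}2,
\]
so that $u^p=\rho^q$. The metric $\hat g$ is complete, and it satisfies \eqref{eq:sol} with the same $X$ and $\lambda$. Comparing the two soliton equations gives $R_{\hat g}=R_g-X(\log\rho^2)$. By \eqref{eq:conf}, this means that
\begin{equation}\label{eq:u}
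a_n\Delta u-c_nX(u^p)=R_g(u-u^p)\quad\text{on }\Omega,\qquad a_n:=\frac{4(n-1)}{n-2},\quad c_n:=\frac4{n+2}.
\end{equation}
Operators and integrals in this section refer to $g$. We let $d:=d_{\hat g}(o,\cdot)$ for a fixed $o\in\Omega$, so that $|\nabla d|\le\rho$. On $M\setminus\Omega$ we set $u=d=\infty$.

Although we know nothing about the pointwise behaviour of $u$ at $\partial\Omega$, its truncations satisfy an inequality on all of $M$. For $N>0$, define bounded functions on $M$ by
\[
\Theta:=\int_0^ue^{-\tau/N}d\tau,\qquad G:=\int_0^ue^{-\tau/N}p\tau^{p-1}d\tau.
\]
Differentiating in $u$ shows that $\Theta^p\le G$.

\begin{lem}\label{lem:trunc}
For every non-negative $\psi\in C_c^\infty(M)$,
\[
\int_M\big(a_n\Theta\,\Delta\psi+c_nG\dv(\psi X)\big)\le\int_M\psi\,|R_g|\,(\Theta+G).
\]
\end{lem}

\begin{proof}
Put $\theta:=e^{-u/N}$, $H:=N\theta$ and $J:=\int_u^\infty e^{-\tau/N}p\tau^{p-1}d\tau$. Then $\Theta+H$ and $G+J$ are constant on $M$, and $H=J=0$ outside $\Omega$. By \eqref{eq:u},
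\[
a_n\Delta H-c_nXJ=\theta R_g(u^p-u)+\frac{a_n}N\theta|\nabla u|^2\quad\text{on }\Omega.
\]
Since $\hat g$ is complete, $\chi:=(1-d/\ell)_+$ has compact support in $\Omega$, and $|\nabla\chi|\le\rho/\ell$. Multiply by $\psi\chi^2$ and integrate by parts. The term $2a_n\psi\chi\theta\langle\nabla\chi,\nabla u\rangle$ is absorbed using Young's inequality, which leaves
\[
\int_\Omega\chi^2\big(a_nH\Delta\psi+c_nJ\dv(\psi X)\big)\ge\int_\Omega\psi\chi^2\theta R_g(u^p-u)-C\int_{\Omega\cap\supp\psi}\Big(\frac{\theta\rho^2}{\ell^2}+\frac{(H+J)\rho}{\ell}\Big),
\]
with $C$ independent of $\ell$. The functions $\theta\rho^2$, $H\rho$ and $J\rho$ are bounded, so the last integral tends to zero as $\ell\to\infty$. Finally, $\Delta\psi$ and $\dv(\psi X)$ have integral zero over $M$, while $\theta u\le\Theta$ and $\theta u^p\le G$. The lemma follows.
\end{proof}

Now let $x_*\in\Sigma_b$. Its orbit is neither constant nor periodic, and $\phi_s(x_*)\notin\Omega$ for $0\le s\le1$. Flowing a small disk through $x_*$ transverse to $X$, we obtain an embedded flow box with coordinates
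\[
(w,s)\in\overline{D_{2r_0}}\times[-2\varepsilon,b+3],\qquad D_r:=\{w\in\R^{n-1}:|w|<r\},
\]
in which $X=\partial_s$ and $x_*=(0,0)$. We take $r_0\le1$. The part $\{s\ge b+1\}$ of the box is a compact subset of $\Omega$. Set $U_r:=D_r\times(-\varepsilon,1)$.

\begin{lem}\label{lem:tube}
The set $U_{r_0}\setminus\Omega$ has measure zero, and there is $C<\infty$ such that
\[
\int_{U_r}\rho^q\le Cr^{n-1-q},\qquad\forall r\in(0,r_0].
\]
\end{lem}

\begin{proof}
Choose smooth cut-offs with values in $[0,1]$ as follows. Let $\zeta_1\in C_c^\infty(D_2)$ equal $1$ on $D_1$. Let $\zeta_2$ be non-decreasing, vanish near $(-\infty,-2\varepsilon]$ and equal $1$ on $[-\varepsilon,\infty)$. Let $\zeta_3$ equal $1$ for $s\le b+1$ and vanish for $s\ge b+2$. We apply Lemma~\ref{lem:trunc} with
\[
\psi:=e^{\Lambda s}\zeta_3(s)\,\zeta^{n+2},\qquad\zeta:=\zeta_1(w/r)\zeta_2(s),
\]
where $\Lambda$ is so large that $c_n(\Lambda+\dv X)\ge|R_g|+2$ on the box. We have $|\Delta\psi|\le Cr^{-2}\zeta^n$ everywhere, and $X\psi\ge\Lambda\psi$ on $\{s\le b+1\}$. On $\{s\ge b+1\}$ the function $u$ is bounded, so this region contributes at most $Cr^{n-3}$. Therefore
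\[
2\int_{\{s\le b+1\}}G\psi\le Cr^{-2}\int_{\{s\le b+1\}}\Theta\,\zeta^n+Cr^{n-3},
\]
with $C$ independent of $r$ and $N$. The exponent conjugate to $p$ is $q/2$, and $np\ge n+2$. Since $\Theta^p\le G$, Young's inequality gives $Cr^{-2}\Theta\zeta^n\le G\psi+C'r^{-q}$ on $\{s\le b+1\}$. Integrating over the support of $\zeta$ and using $q>2$, we obtain $\int_{U_r}G\le Cr^{n-1-q}$. As $N\to\infty$, $G$ increases to $\rho^q$ on $\Omega$ and to $\infty$ outside $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Forward completeness is Theorem~\ref{thm:forward}. Set $f_\ell:=\min\{d/\ell,1\}$. By completeness of $\hat g$, this function is Lipschitz on $M$ and equals $1$ on a neighbourhood of $M\setminus\Omega\supset\Sigma_b$. Since $|\nabla f_\ell|\le\rho/\ell$, Lemma~\ref{lem:tube} shows that $f_\ell\to0$ in $W^{1,q}(U_{r_0})$. Hence every compact subset of $\Sigma_b\cap U_{r_0}$ has zero $q$-capacity.

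For $1<q<n$, a set of zero $q$-capacity in $\R^n$ has Hausdorff dimension at most $n-q$ \cite[Section 4.7.2]{EG}. As $x_*\in\Sigma_b$ and $b$ were arbitrary, $\dim_{\mathcal H}\Sigma\le n-q=\frac{n-2}2$. If $\Sigma$ is non-empty, it contains a non-constant orbit and so has dimension at least one. This is impossible when $n=3$.
\end{proof}

The dependence on $r$ in Lemma~\ref{lem:tube} gives the volume estimate.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
As $X$ is incomplete, we may choose $b$ and $x_*\in\Sigma_b$ as above. The functions $\min\{d,\ell\}$ have gradient at most $\rho$, and are bounded independently of $\ell$ on some open subset of $U_{r_0}$. Hence $d\in W^{1,q}(U_{r_0})$.

Let $\bar d(r)$ be the mean of $d$ over $D_r\times(0,1)$ with respect to $dw\,ds$. The Poincar\'e inequality on the cross-sections, H\"older's inequality and Lemma~\ref{lem:tube} give
\[
|\bar d(r)-\bar d(r')|\le Cr^{2-n}\int_{U_r}\rho\le C,\qquad \frac r2\le r'\le r.
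\]
It follows that $\bar d(r)\le C_1(1+\log(r_0/r))$ for some $C_1>0$. Given a large $\ell$, choose $r$ with $\ell=2C_1(1+\log(r_0/r))$. Then $f_\ell$ has mean at most $\frac12$ over $D_r\times(0,1)$, and equals $1$ on $\{0\}\times(0,1)$. Morrey's inequality with exponent $n$ on the $(n-1)$-dimensional cross-sections yields
\[
2^{-n}\le Cr\int_{U_r}|\nabla f_\ell|^n\le Cr\,\ell^{-n}\int_{\{d<\ell\}}\rho^n=Cr\,\ell^{-n}\Vol_{\hat g}B_{\hat g}(o,\ell).
\]
Since $r=r_0e^{1-\ell/(2C_1)}$ and $(\Omega,\hat g)$ is isometric to $(M,g)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ss}]
We must show that $X$ is complete. If $n=3$ this is Theorem~\ref{thm:main}. If $\Ric(g)\ge0$ it follows from Theorem~\ref{thm:volume} and Bishop's volume bound. Suppose that $X=\nabla F$ with $F$ non-constant. By \cite{Tas} (see also \cite{CSZ,CMM}), away from at most two critical points of $F$, the manifold is a warped product over an interval and $F$ depends only on the interval coordinate. Thus $\Sigma$ is a union of level hypersurfaces of $F$, and is empty by Theorem~\ref{thm:main}.
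\end{proof}

\section{Ancient Barriers}\label{sec:ancient}

The rest of the paper proves Theorem~\ref{thm:examples}. Fix $n$, $k$, $S$ and $M$ as in its statement. Equation \eqref{eq:sol} is invariant under $(g,X,\lambda)\mapsto(cg,X/c,\lambda/c)$ for $c>0$, so it is enough to treat all $\lambda$ close to zero. We always assume that $|\lambda|\le1\le\beta$. The letters $c,C$ denote positive constants independent of $\lambda$ and $\beta$, and all lower bounds imposed on $\beta$ are uniform in $\lambda$.

On $\R^n\setminus\{0\}$ define
\[
y:=-\log|x|,\qquad t:=\frac y\beta,\qquad\vt:=\frac{|x'|^2}{|x|^2},\qquad g_{\mathrm{cyl}}:=\frac{|dx|^2}{|x|^2}=dy^2+g_{S^{n-1}}.
\]
Then $X=\partial_t$ and $S=\{\vt=0,\ t\le0\}$. By \eqref{eq:conf}, the metric $(n-1)v\,g_{\mathrm{cyl}}$ satisfies \eqref{eq:sol} if and only if
\[
\N[v]:=\partial_tv-\lambda v+Q(v)-\beta^{-2}Y(v)=0,
\]
where
\[
Q(v):=n-2-P_{S^{n-1}}(v),\qquad Y(v):=\partial_t^2\log v+\alpha(\partial_t\log v)^2.
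\]
We call $v$ a subsolution if $\N[v]\le0$, and a supersolution if $\N[v]\ge0$. All our barriers are functions of $\vt$ and $t$.

On $S^{n-1}$ we have
\begin{equation}\label{eq:sphere}
|\nabla\vt|^2=4\vt(1-\vt),\qquad\Delta\vt=2(n-k)-2n\vt.
\end{equation}
The metric $g_*:=g_{\mathrm{cyl}}/\vt=|dx|^2/|x'|^2$ is that of $\mathbb H^{k+1}\times S^{n-k-1}$. Its scalar curvature is $(n-1)j$, where $j:=n-2-2k\ge0$. Write $D:=\vt\,\partial_\vt$. For a positive function $F(\vt)$, equations \eqref{eq:sphere} and \eqref{eq:conf} give
\begin{equation}\label{eq:star}
\Delta_{g_*}F=4(1-\vt)D^2F-2kDF,\qquad|\nabla F|^2_{g_*}=4(1-\vt)(DF)^2,\qquad\vt\,Q(F/\vt)=j-P_{g_*}(F).
\end{equation}

We first need a conformal metric of constant positive scalar curvature. When $j=0$ it carries a logarithmic correction, like the singular solutions of Aviles \cite{Avi}. Fix $\gamma:=\frac1{4n}$.

\begin{lem}\label{lem:m}
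There is a smooth positive function $m(\vt)$ on $(0,1]$ with
\[
j-P_{g_*}(m)=m,\qquad0\le D\log m\le\frac\gamma2,\qquad|D^2\log m|\le C.
\]
If $j>0$, then $m\equiv j$. If $j=0$, then $m\le\gamma/2$, $D\log m\le m/k$, and $m$ is comparable to $(1+|\log\vt|)^{-1}$.
\end{lem}

\begin{proof}
We may assume that $j=0$, so that $\alpha=k/2$. With $\vt=\cosh^{-2}s$ and $f=\log m$, the equation becomes
\[
f''+\big((k-1)\coth s+\tanh s\big)f'+\alpha f'^2+e^f=0.
\]
This is a radial elliptic equation on $\R^k$ with smooth coefficients. It has a smooth even solution near $s=0$ with $e^{f(0)}=\gamma/2$, which gives a smooth solution $m$ near $\vt=1$.

Put $\nu:=m^{-1}D\log m$ and $\ell:=-\log\vt$. By \eqref{eq:star},
\[
\frac{d\nu}{d\ell}=\frac{1-2k\nu}{4(1-\vt)}+(1+\alpha)m\nu^2,\qquad\frac{d}{d\ell}\frac1m=\nu,\qquad\nu|_{\ell=0}=\frac1{2k}.
\]
For $\ell>0$ we have $d\nu/d\ell>0$ whenever $\nu\le\frac1{2k}$. Hence $\nu\ge\frac1{2k}$ and $m\le\gamma/2$. If $\nu=\frac1k$, then $d\nu/d\ell\le-\frac14+\frac32m<0$. So $\frac1{2k}\le\nu\le\frac1k$, the solution exists for all $\ell\ge0$, and the stated bounds follow.
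\end{proof}

The metric $h:=m\,g_*$ has scalar curvature $n-1$. Write $L:=\Delta_h$ and $\Gamma(f):=|\nabla f|_h^2$. The tail will be a superposition of approximate eigenfunctions of $L$. For $0<\delta\le\frac14$, set
\[
\xi:=\vt,\quad\mu(\delta):=\frac{\delta(2k-4\delta)}j\quad\text{if }j>0,\qquad\qquad\xi:=m,\quad\mu(\delta):=\delta\quad\text{if }j=0.
\]
Put $\Xi:=\xi^{1/4}$ and $\sigma:=1-\log\xi\ge1$. Then $\sigma\to\infty$ as $\vt\downarrow0$, and Lemma~\ref{lem:m} gives
\begin{equation}\label{eq:sigma}
\sigma\le C(1+|\log\vt|),\qquad\frac m\sigma\ge\frac c{(1+|\log\vt|)^2},\qquad\frac{\vt\sigma}m\le C\,\Xi.
\end{equation}
Given constants $\kappa,\delta_0>0$, a sign $\pm$, and a positive function $\Phi(T)$, define for $T\ge-1$
\begin{gather*}
z:=\Phi\int_0^{\delta_0}(\xi^\delta\pm\kappa\Xi)(2+T)^{\mu(\delta)}d\delta,\\
z_1:=\Phi\int_0^{\delta_0}\mu(\delta)(\xi^\delta\pm\kappa\Xi)(2+T)^{\mu(\delta)}d\delta,\qquad z_0:=\Phi\int_0^{\delta_0}(2+T)^{\mu(\delta)}d\delta.
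\end{gather*}

\begin{lem}\label{lem:tail}
There are $\kappa,\delta_0,c_1>0$ for which the following hold, with constants independent of $\Phi$.
\begin{enumerate}[label=(\roman*)]
\item $\pm(Lz+z_1)\le-c_1z_0\Xi$, and $|\alpha-1|\,\Gamma(z)\le\frac z4(z_1+c_1z_0\Xi)$.
\item $0<z_1\le z/12$, $|Dz|\le z/8$, and $|D^2z|+|Dz_1|\le Cz$.
\item $c\Phi/\sigma\le z\le2z_0\le C\Phi\,(2+T)^{1/4}$.
\item On bounded intervals of $T$, $z\le C\Phi/\sigma$ and $z_1\le C\Phi/\sigma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $j>0$, then \eqref{eq:star} gives $L\xi^\delta=-(\mu+4\delta^2\xi/j)\xi^\delta$. If $j=0$, then $L\log m=-1+\alpha\Gamma(\log m)$ and $\Gamma(\log m)\le4m/k^2$, so that
\[
L\xi^\delta=-\delta\big(1-(\alpha+\delta)\Gamma(\log m)\big)\xi^\delta,\qquad0\le(\alpha+\delta)\Gamma(\log m)\le3\xi\le\tfrac12.
\]
In both cases $\mu(\delta)$ is comparable to $\delta$, and for some $c_*>0$ we have
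\[
|(L+\mu)\xi^\delta|\le C\delta\,\Xi,\qquad L\Xi\le-3c_*\Xi,\qquad\Gamma(\log\xi)\le4,\qquad0\le D\log\xi\le1.
\]
Take $\kappa\le\frac12$, so that $\frac12\xi^\delta\le\xi^\delta\pm\kappa\Xi\le2\xi^\delta$. If $\delta_0$ is small in terms of $\kappa$, then
\[
\pm(L+\mu)(\xi^\delta\pm\kappa\Xi)\le-c_*\kappa\,\Xi,\qquad0<\delta\le\delta_0.
\]
This gives the first inequality in (i), with $c_1:=c_*\kappa$. Next, $\Gamma(z)^{1/2}\le Cz_1+\kappa z_0\Xi$, while $z_1\le C\delta_0z$ and $z_0\Xi\le2z$. Hence
\[
\Gamma(z)\le Cz(\delta_0z_1+\kappa^2z_0\Xi),
\]
where $C$ depends only on $n$ and $k$. Also $|Dz|\le(2\delta_0+\kappa)z$. So (i) and (ii) hold once $\kappa$, and then $\delta_0$, are small enough. Parts (iii) and (iv) hold because $\int_0^{\delta_0}\xi^\delta d\delta$ is comparable to $1/\sigma$, and $\int_0^{\delta_0}\delta\,\xi^\delta d\delta\le C/\sigma^2$.
\end{proof}

From now on $T$ is the function of $t$ given by
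\[
T(t):=\int_t^0e^{-\lambda\tau}d\tau,\qquad T'=-e^{-\lambda t}=-(1+\lambda T).
\]
For a constant $K\ge1$, let $z^\pm$ be the function $z$ with the corresponding sign and with
\[
\Phi^-:=Ke^{-1/(2+T)}\quad(T\ge-1),\qquad\Phi^+:=K(1+T^{-1/2})\quad(T\ge1).
\]
Define
\[
V^\pm:=e^{\lambda t}\,\frac m\vt\,(T+z^\pm),\qquad\mathcal A:=\{\vt>0,\ T\ge-1,\ T\ge-z^-/2\}.
\]
Note that $V^-\le V^+$ for $T\ge1$.

\begin{lem}\label{lem:ancient}
There are $K,T_0\ge1$, independent of $\lambda$ and $\beta$, such that for all sufficiently large $\beta$,
\[
\N[V^-]\le-\frac{m\,z^-}{2\vt\,(2+T)^2}\quad\text{on }\mathcal A,\qquad\N[V^+]\ge\frac{m\,z^+}{8\vt\,T^{3/2}}\quad\text{on }\{\vt>0,\ T\ge T_0\}.
\]
\end{lem}

\begin{proof}
We drop the signs and write $A:=T+z$. In both regions $A\ge z/2$. We have $\partial_tV-\lambda V=-\frac m\vt\partial_TA$, and \eqref{eq:conf} gives $Q(V)=\frac m\vt(1-P_h(A))$. Therefore
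\[
\frac\vt m\N[V]=-\frac{\Phi'}\Phi z-\frac{z_1}{2+T}-\frac{Lz}A-(\alpha-1)\frac{\Gamma(z)}{A^2}-\frac{\vt\,Y(V)}{\beta^2m}.
\]

We begin with the last term, allowing constants to depend on $K$. Since $|T'|\le2(2+T)$, we have $|\partial_tz|+|\partial_t^2z|\le Cz$. Also $\partial_t(e^{\lambda t}T)=-1+\lambda e^{\lambda t}T=-e^{\lambda t}$. Hence $|\partial_tV|+|\partial_t^2V|\le CV(1+z)/A$. By Lemma~\ref{lem:tail}(iii), $(1+z)/A\le C\sigma$ and $1+z\le Cz_0$. Using \eqref{eq:sigma}, we conclude that
\[
\frac{\vt\,|Y(V)|}{\beta^2m}\le\frac{C\vt\sigma z_0}{\beta^2mA}\le\frac{c_1z_0\Xi}{2A}
\]
once $\beta$ is large in terms of $K$. Lemma~\ref{lem:tail}(i) now gives
\begin{equation}\label{eq:pm}
\pm\Big(\frac\vt m\N[V^\pm]+\frac{\Phi'}\Phi z+\frac{z_1}{2+T}-\frac{z_1}A\Big)\ge-\frac{z\,z_1}{4A^2}.
\end{equation}

For the lower sign, \eqref{eq:pm} implies
\[
\frac\vt m\N[V^-]\le-\frac z{(2+T)^2}+z_1\Big(\frac1{A-z/4}-\frac1{2+T}\Big).
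\]
If $T\ge1$, the bracket is at most $6(2+T)^{-2}$, and $z_1\le z/12$ gives the required bound. If $T\le1$, the last term is at most $4z_1/z\le C/\sigma$, whereas $z\ge cK/\sigma$. Here $c$ and $C$ are independent of $K$, so we may fix $K$ large enough that $4z_1/z\le z/18$. This proves the first inequality.

For the upper sign, $-\Phi'/\Phi\ge\frac14T^{-3/2}$ and $z\le CT^{1/4}$. So \eqref{eq:pm} gives
\[
\frac\vt m\N[V^+]\ge\frac z{4T^{3/2}}-\frac{2z(1+z)}{T^2}\ge z\Big(\frac1{4T^{3/2}}-\frac C{T^{7/4}}\Big),
\]
and it remains to take $T_0$ large.
\end{proof}

\section{A Complete Subsolution}

At $t=0$ only the tail of $V^-$ remains. We continue $V^-$ to $t>0$ by moving its singularity out of the range of $\vt$. Let
\[
\eta(y):=e^{4y-1/y}\quad(y>0),\qquad\eta(y):=0\quad(y\le0).
\]
Fix a smooth non-decreasing function $\chi$ with $\chi(y)=y$ for $y\le1$ and $\chi(y)=2$ for $y\ge3$. Put $F:=\vt V^-$, and define
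\[
\tvt:=\frac{\vt+\eta}{1+\eta},\qquad\tilde t:=\frac{\chi(y)}\beta,\qquad\underline v:=\frac{V^-(\tvt,\tilde t\,)}{1+\eta}=\frac{F(\tvt,\tilde t\,)}{\vt+\eta}.
\]
Thus $\underline v=V^-$ for $t\le0$.

\begin{lem}\label{lem:sub}
For all sufficiently large $\beta$, the function $\underline v$ is a smooth positive subsolution on $M\setminus\{0\}$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item for $t>0$, we have $\underline v\le CV^-(\vt,0)$ and $\underline v\le C/\eta$;
\item for $y\ge1$, we have $\underline v\le Ce^{-4y}$ and $|\nabla\log\underline v|_{g_{\mathrm{cyl}}}\le C$;
\item every smooth metric $g$ on $M$ with $g\ge\underline v\,g_{\mathrm{cyl}}$ on $M\setminus\{0\}$ is complete.
\end{enumerate}
\end{lem}

\begin{proof}
For $y>0$ we have $|\log\tvt|\le1+1/y$. By \eqref{eq:sigma} and Lemma~\ref{lem:tail}(iii), $z^-\ge c\min\{y,1\}$ at $\tvt$, whereas $|T(\tilde t\,)|\le C\min\{y,1\}/\beta$. So for large $\beta$ the point $(\tvt,\tilde t\,)$ lies in $\mathcal A$, and $\underline v$ is smooth and positive on $M\setminus\{0\}$.

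On $\mathcal A\cap\{T\le0\}$, Lemmas~\ref{lem:m} and \ref{lem:tail} give, for $0\le t\le2$,
\begin{equation}\label{eq:F}
\begin{gathered}
|D\log F|\le\tfrac12,\qquad|D^2\log F|+F+|\partial_tF|\le C,\\
|\partial_t\log F|+|D\partial_t\log F|\le C\sigma.
\end{gathered}
\end{equation}
Regard $\underline v$ as a function of $(\vt,\eta,\tilde t\,)$. Since $0\le\partial_\eta\log\tvt\le(\vt+\eta)^{-1}$, it follows that
\begin{equation}\label{eq:eta}
\partial_\eta\log\underline v\le-\frac1{2(\vt+\eta)}.
\end{equation}

By Lemma~\ref{lem:ancient}, $\N[\underline v]\le0$ for $y\le0$. Suppose next that $0<y\le1$, so that $\tilde t=t$. At $(\tvt,t)$ we have $\sigma\le C/y$ and $mz^-\ge cy^2$ by \eqref{eq:sigma}. In particular $F\ge cy^2$ and $\N[V^-]\le-cy^2/\tvt$ there. We compare the terms of $\N[\underline v]$ with those of $\N[V^-]$ evaluated at $(\tvt,t)$.

First, $\eta'\ge\eta/y^2$ and $\eta\le C\tvt$, so \eqref{eq:F} and \eqref{eq:eta} give
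\[
\partial_t\underline v-\lambda\underline v=\frac{\partial_tV^--\lambda V^-}{1+\eta}+\beta\eta'\partial_\eta\underline v\le\partial_tV^--\lambda V^-+\frac{C\eta}{\tvt}-\frac{c\beta\eta}{\tvt^2}.
\]
Second, the identities \eqref{eq:sphere} hold for $\tvt$ up to errors $O(\eta)$. Since $|\partial_\vt^i\log V^-|\le C\vt^{-i}$ for $i=1,2$,
\[
|Q(\underline v)-Q(V^-)|\le\frac{C\eta}{\tvt^2}.
\]
Third, put $f:=\log\underline v$. By \eqref{eq:F},
\[
|f_\eta|\le\frac C{\tvt},\qquad|f_{\eta\eta}|\le\frac C{\tvt^2},\qquad|f_{\tilde t}|\le\frac Cy,\qquad|f_{\eta\tilde t}|\le\frac C{y\tvt}.
\]
The total derivative in $y$ is $\eta'\partial_\eta+\beta^{-1}\partial_{\tilde t}$, and $|\eta'|\le C\eta/y^2$, $|\eta''|\le C\eta/y^4$. Hence
\[
\beta^{-2}|Y(\underline v)-Y(V^-)|\le\frac{C\eta}{y^4\tvt}.
\]
Altogether,
\[
\N[\underline v]\le\frac{C\eta y^{-4}-cy^2}{\tvt}+\frac{(C-c\beta)\eta}{\tvt^2}.
\]
The first term is negative for $y\le y_0$, where $y_0\in(0,1]$ is independent of $\beta$. The second is negative for large $\beta$.

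For $y\ge y_0$ we have $\tvt\ge c$, so the derivatives of $\log F$ at $(\tvt,\tilde t\,)$ are bounded. By \eqref{eq:eta}, $\partial_y\log\underline v\le-2\eta/(1+\eta)+C/\beta\le-c$. Therefore
\[
\N[\underline v]\le-(c\beta-1)\underline v+n-2-P_{g_{\mathrm{cyl}}}(\underline v).
\]
The function $P_{g_{\mathrm{cyl}}}(\underline v)$ is bounded, and tends to $16\alpha=4(n-2)$ as $y\to\infty$, uniformly in $\beta$ and $\lambda$. So the right-hand side is negative for $y\ge y_1$, with $y_1$ independent of $\beta$. On $[y_0,y_1]$ we have $\underline v\ge c$, and the right-hand side is negative for large $\beta$. Thus $\underline v$ is a subsolution.

Part (ii) and the bound $\underline v\le C/\eta$ follow from \eqref{eq:F}. The other bound in (i) holds because $T+z^-$ increases with $T$, while $V^-$ decreases with $\vt$.

For (iii), note that $e^{\lambda t}T\ge c$ when $t\le-1$. It follows that $F(\tvt,t)\ge c\,(m/\sigma)(\tvt)$ throughout $\{y\le1\}$, and so
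\[
\underline v\ge\frac c{\tvt\,(3+|\log\tvt|)^2}\quad\text{on }\{y\le1\}.
\]
The denominator is increasing in $\tvt\in(0,1]$. If $r$ denotes the $g_{\mathrm{cyl}}$-distance to $S$, then $\vt\le r^2$ and $\eta\le Cr^2$ on $\{y\le1\}$. Hence $\underline v\ge c$ there, and $\underline v\ge c\,(r\log r)^{-2}$ for small $r$. A divergent path in $M$ is either unbounded or has $\liminf r=0$, and in both cases its length is infinite.
\end{proof}

\section{Supersolutions}

We now continue $V^+$ to the origin in several pieces. The first lemma allows a supersolution to be terminated.

\begin{lem}\label{lem:blow}
Given $\tau\in\R$ and $c_0\in(0,1)$, there is a smooth function $b\colon(-\infty,\tau)\to[1,\infty)$, equal to $1$ for $t\le\tau-1$ and tending to $\infty$ as $t\uparrow\tau$, with the following property. If $\beta$ is large in terms of $c_0$, and
\[
V\ge c_0,\qquad\N[V]\ge c_0,\qquad|\partial_t\log V|\le1/c_0\qquad\text{for }\tau-1\le t<\tau,
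\]
then $\N[bV]\ge0$ for $\tau-1\le t<\tau$.
\end{lem}

\begin{proof}
Assume that $\tau=0$, and set $b:=1+|t|^{-1}\exp\big(\frac{2t}{c_0}-\frac1{1+t}\big)$ on $(-1,0)$. Then $b'\ge(2/c_0+1/|t|)(b-1)$. With constants depending on $c_0$, we find
\begin{align*}
\N[bV]&=b'V+(b-1)(\partial_tV-\lambda V)+\N[V]-\beta^{-2}\big(Y(bV)-Y(V)\big)\\
&\ge\frac{c_0(b-1)}{|t|}+c_0-\frac C{\beta^2t^2}\ge\frac{c-C\beta^{-2}}{t^2}.\qedhere
\end{align*}
\end{proof}

Set $t_1:=-2T_0$, and restrict $\lambda$ so that $\frac23\le e^{\lambda t}\le\frac32$ on $I:=[t_1-2,6]$. Then $T\ge T_0$ for $t\le t_1$.

The next supersolutions remove the singularity shortly after $t=0$. For $\varepsilon\in(0,1]$, choose a smooth function $a(T)$ with $0\le a'\le1$, such that $a=T+\varepsilon$ for $T\ge0$ and $a=0$ for $T\le-2\varepsilon$. For $B\ge1$ and $t\in I$, define
\[
W_\varepsilon:=e^{\lambda t}\Big(a(T)\frac m\vt+B(\vt+\zeta)^{\gamma-1}\Big),\qquad\zeta(t):=\Big(\frac{\gamma^2(t-3\varepsilon)_+}{4B}\Big)^{1/\gamma}\le1.
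\]
For $t\ge3\varepsilon$ we have $T\le-2\varepsilon$, so the first term is absent. Thus $W_\varepsilon$ is of class $C^2$ away from $\{\vt=0,\ t\le3\varepsilon\}$ and tends to $\infty$ at that set. Also $W_\varepsilon\ge B/3$.

\begin{lem}\label{lem:W}
For each $\varepsilon\in(0,1]$ there is $B_\varepsilon$, independent of $\lambda$ and $\beta$, such that for $B\ge B_\varepsilon$,
\[
\N[W_\varepsilon]\ge\gamma/8\quad\text{and}\quad W_\varepsilon\ge\underline v\quad\text{for }t\in I,\qquad W_\varepsilon>V^+\quad\text{at }t=t_1-2,
\]
wherever $W_\varepsilon$ is finite. The lower bound required on $\beta$ is independent of $\varepsilon$ and $B$.
\end{lem}

\begin{proof}
Suppose first that $t\le3\varepsilon$, and write $W_\varepsilon=e^{\lambda t}E/\vt$ with $E:=am+B\vt^\gamma$. Put $\omega:=B\vt^\gamma/E\in(0,1]$. A direct calculation gives
\[
P_{g_*}(E)=(1-\omega)P_{g_*}(m)+\omega P_{g_*}(\vt^\gamma)+(1-\alpha)\,\omega(1-\omega)\,|\nabla\log(m/\vt^\gamma)|_{g_*}^2.
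\]
By \eqref{eq:star} and Lemma~\ref{lem:m}, $P_{g_*}(\vt^\gamma)\le4\alpha\gamma^2-2k\gamma$ and $|\nabla\log(m/\vt^\gamma)|_{g_*}^2\le4\gamma^2$. Since $4\max\{\alpha,1\}\le n$ and $j-m\ge-\gamma/2$, we obtain
\begin{equation}\label{eq:QW}
\vt\,Q(W_\varepsilon)\ge m+\omega\,(j-m+2\gamma-n\gamma^2)\ge m+\gamma\omega.
\end{equation}
Moreover $\vt(\partial_tW_\varepsilon-\lambda W_\varepsilon)=-a'm\ge-m$. Take $B$ larger than the supremum over $I$ of $am$ and of the absolute values of its first two $t$-derivatives. Then $\omega\ge\vt^\gamma/2$ and $|Y(W_\varepsilon)|\le C\vt^{-2\gamma}$, where $C$ depends only on $n$. As $3\gamma\le1$,
\[
\N[W_\varepsilon]\ge\big(\gamma/2-C\beta^{-2}\big)\vt^{\gamma-1}\ge\gamma/4.
\]

Now suppose that $t>3\varepsilon$. The quantity
\[
(\vt+\zeta)\,Q(W_\varepsilon)=(n-2)(\vt+\zeta)+(1-\gamma)\Delta\vt-\big(1-\gamma+\alpha(1-\gamma)^2\big)\frac{|\nabla\vt|^2}{\vt+\zeta}
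\]
increases with $\zeta$. It is therefore at least $\gamma$, by \eqref{eq:QW} with $\omega=1$ when $\vt>0$, and by continuity when $\vt=0$. The choice of $\zeta$ gives
\[
(\vt+\zeta)(\partial_tW_\varepsilon-\lambda W_\varepsilon)\ge-2B\zeta^{\gamma-1}\zeta'=-\gamma/2.
\]
Finally $\zeta'$, $\zeta''$ and $\zeta'^2/\zeta$ lie in $[0,1]$, so $(\vt+\zeta)|Y(W_\varepsilon)|\le C$, where $C$ depends only on $n$. Hence $\N[W_\varepsilon]\ge\gamma/8$ for large $\beta$.

It remains to check the orderings. By Lemma~\ref{lem:tail}(iv), $z^\pm$ is bounded and tends to zero as $\vt\downarrow0$, uniformly on bounded intervals of $T$. So $z^\pm<\varepsilon+B\vt^\gamma/m$ for large $B$, which gives both orderings for $t\le0$. For $0<t\le\varepsilon/3$ we have $a\ge\varepsilon/2$, while $\underline v\le C(m/\vt)z^-(\vt,0)$ by Lemma~\ref{lem:sub}(i), so the same argument applies. For $t\ge\varepsilon/3$ we have $\underline v\le C/\eta(\varepsilon/3)\le B/3$ when $B$ is large.
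\end{proof}

The last piece closes up smoothly at the origin.

\begin{lem}\label{lem:tip}
Let $H\ge1$ and $|\lambda|\le\frac1{3(1+H)}$. Define
\[
W_0:=\frac1{6\beta}\log(1+B_0|x|^2),
\]
where $B_0$ is chosen so that $W_0=H$ at $t=4$. Then $W_0\,g_{\mathrm{cyl}}$ extends to a smooth metric across the origin. For $t\ge4$ we have $\N[W_0]\ge0$, and $W_0\ge\underline v$ if $\beta$ is large.
\end{lem}

\begin{proof}
The function $W_0/|x|^2$ is smooth and positive at $0$, which gives the first statement. Put $\ell:=\log(1+B_0|x|^2)$ and $\omega:=1-e^{-\ell}$, so that $\partial_y\ell=-2\omega$. Since $\omega/\ell$ decreases with $\ell$, we have $\partial_y^2\log\ell\le0$. Therefore
\[
\N[W_0]\ge-\frac\omega3-\lambda W_0+(n-2)\Big(1-\frac{\omega^2}{\ell^2}\Big).
\]
From $\ell\ge\omega+\omega^2/2$ we get $1-\omega/\ell\ge\omega/3$. From $\ell\le(1+\ell)\omega$ we get $W_0\le(1+H)\omega$ for $t\ge4$. As $n\ge4$, it follows that $\N[W_0]\ge0$.

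Finally $B_0\ge1$, so $W_0\ge e^{-2y}/(12\beta)$. For $y\ge4\beta$ and large $\beta$, this exceeds the bound in Lemma~\ref{lem:sub}(ii).
\end{proof}

\section{Construction of the Solitons}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We fix the remaining constants in the following order. Take $B=B_1$ in the definition of $W_1$. Choose $H\ge1$, independent of $\lambda$ and $\beta$, with $H>W_1$ on $\{t=4\}$. Let $\lambda$ be any number small enough for Lemmas~\ref{lem:W} and \ref{lem:tip}.

By Lemmas~\ref{lem:ancient} and \ref{lem:W} and \eqref{eq:sigma}, the hypotheses of Lemma~\ref{lem:blow} hold for $V^+$ with $\tau=t_1$ and for $W_1$ with $\tau=6$, with a constant $c_0$ independent of $\beta$. Let $b_0$ and $b_1$ be the resulting functions. Now fix $\beta$ large enough for all the preceding lemmas. Lastly, for each integer $i\ge2$, choose $B\ge B_{1/i}$ in the definition of $W_{1/i}$ so large that $W_{1/i}>W_1$ on $\{t=5\}$.

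We have obtained the following supersolutions, each lying above $\underline v$:
\[
\begin{aligned}
&b_0V^+&&\text{on }\{t<t_1\},&\qquad&b_1W_1&&\text{on }\{t_1-2\le t<6\},\\
&W_0&&\text{on }\{t\ge4\},&&W_{1/i}&&\text{on }\{t_1-2\le t\le5\},\quad i\ge2.
\end{aligned}
\]
Extend each by $+\infty$ outside its range of $t$, and set
\[
\overline v_i:=\min\{b_0V^+,\ b_1W_1,\ W_0,\ W_{1/2},\dots,W_{1/i}\}.
\]
At each finite end of its range, every function in this list either tends to $\infty$ or strictly exceeds another one which is defined on both sides. Hence, away from the origin, $\overline v_i$ is locally the minimum of finitely many $C^2$ supersolutions on
\[
M_i:=M\setminus\{\vt=0,\ 0<t\le3/i\}.
\]
The open sets $M_i$ increase to $M$, and the functions $\overline v_i$ decrease with $i$.

To include the origin we pass to $u:=(v/|x|^2)^\alpha$. Then
\[
-\frac{\alpha u}{|x|^2}\N[v]=\mathcal E[u]:=\Delta u+\beta u^{1/\alpha}x\cdot\nabla u+\alpha(2\beta+\lambda)u^{1+1/\alpha},
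\]
where the operators are now Euclidean. Let $\underline u$ and $\overline u_i$ correspond to $\underline v$ and $\overline v_i$. By Lemma~\ref{lem:tip}, $\overline u_i$ extends smoothly across the origin, with $\mathcal E[\overline u_i]\le0$ nearby. By Lemma~\ref{lem:sub}(ii), and because $2\alpha\ge1$, $\underline u$ extends to a locally Lipschitz function on $M$ with $\underline u(0)=0$.

Choose smooth bounded domains $O_i\Subset M_i$ which contain the origin and increase to $M$.

\begin{claim}
There is a solution of $\mathcal E[u_i]=0$ on $O_i$ with $\underline u\le u_i\le\overline u_i$.
\end{claim}

\begin{proof}[Proof of Claim]
For $w\in C(\overline{O_i})$, put $\hat w:=\max\{\underline u,\min\{w,\overline u_i\}\}$, and let $u$ solve the linear problem
\[
\Delta u+\beta\hat w^{1/\alpha}x\cdot\nabla u-u=-\hat w-\alpha(2\beta+\lambda)\hat w^{1+1/\alpha},\qquad u|_{\partial O_i}=\underline u.
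\]
The coefficients and data are bounded independently of $w$, so $u$ is bounded in $W^{2,s}(O_i)$ for each $s\in(n,\infty)$ \cite[Chapter 9]{GT}. By Schauder's theorem the map $w\mapsto u$ has a fixed point $u$. Since $\hat u$ is Lipschitz, $u\in C^2(O_i)$.

Suppose that $u-\overline u_i$ has a positive maximum, necessarily at an interior point $x_0$. Let $U$ be one of the supersolutions which realises $\overline u_i$ at $x_0$. Then $u-U$ has a local maximum at $x_0$, where $\hat u=U$ and $\nabla u=\nabla U$. At this point
\[
0\ge\Delta(u-U)=u-U-\mathcal E[U]>0,
\]
a contradiction. A negative minimum of $u-\underline u$ is excluded in the same way, by comparing with $\underline u$ if $x_0\ne0$ and with the zero function if $x_0=0$. Hence $\hat u=u$, and $\mathcal E[u]=0$.
\end{proof}

For $i\ge i_0$ we have $0\le u_i\le\overline u_{i_0}$ on $O_{i_0}$. By interior $W^{2,s}$ estimates, a subsequence converges in $C^1_{\mathrm{loc}}(M)$ to a solution $u\ge\underline u$ of $\mathcal E[u]=0$. It is positive away from the origin, and also at the origin by the strong maximum principle. It is therefore smooth.

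The metric $g:=(n-1)u^{1/\alpha}|dx|^2$ satisfies \eqref{eq:sol} on $M$, and it is complete by Lemma~\ref{lem:sub}(iii). This holds for every sufficiently small $|\lambda|$, and so for every $\lambda$ after scaling. Finally, the orbit $s\mapsto e^{-\beta s}x$ leaves $M$ in finite negative time exactly when $x'=0$ and $0<|x''|<1$.
\end{proof}

\begin{thebibliography}{FKTY21}

\bibitem[Avi87]{Avi} P.~Aviles, \emph{Local behavior of solutions of some elliptic equations}, Comm. Math. Phys. \textbf{108} (1987), 177--192.

\bibitem[CSZ12]{CSZ} H.-D.~Cao, X.~Sun and Y.~Zhang, \emph{On the structure of gradient Yamabe solitons}, Math. Res. Lett. \textbf{19} (2012), 767--774.

\bibitem[CMM12]{CMM} G.~Catino, C.~Mantegazza and L.~Mazzieri, \emph{On the global structure of conformal gradient solitons with nonnegative Ricci tensor}, Commun. Contemp. Math. \textbf{14} (2012), 1250045.

\bibitem[Che09]{Che} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

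\bibitem[DS13]{DS} P.~Daskalopoulos and N.~Sesum, \emph{The classification of locally conformally flat Yamabe solitons}, Adv. Math. \textbf{240} (2013), 346--369.

\bibitem[EG15]{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, revised edition, CRC Press, 2015.

\bibitem[FKTY21]{FKTY} M.~Fila, J.~R.~King, J.~Takahashi and E.~Yanagida, \emph{Solutions with snaking singularities for the fast diffusion equation}, Trans. Amer. Math. Soc. \textbf{374} (2021), 8775--8792.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HP85]{HP} M.~A.~Herrero and M.~Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem[Mae26]{Mae} S.~Maeta, \emph{Complete gradient Yamabe solitons}, arXiv:2610.21078.

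\bibitem[Pea22]{Pea} L.~T.~Peachey, \emph{Complete $(2+1)$-dimensional Ricci flow spacetimes}, arXiv:2211.11866.

\bibitem[PS26]{PS} R.~Poddar and R.~Sharma, \emph{On the rigidity of non-compact Yamabe solitons}, arXiv:2612.02369.

\bibitem[SY88]{SY} R.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem[Tas65]{Tas} Y.~Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem[Top12]{Top} P.~M.~Topping, \emph{Uniqueness and nonuniqueness for Ricci flow on surfaces: reverse cusp singularities}, Int. Math. Res. Not. (2012), 2356--2376.

\bibitem[Zha09]{Zha} Z.-H.~Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}

\end{document}
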